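\documentclass[reqno,twoside]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\ZZ{\mathbb{Z}}
\def\RR{\mathbb{R}}
\def\TT{\mathbb{T}}
\def\O{\mathcal{O}}
\newcommand{\Lp}{L^2_p(\TT)}
\newcommand{\Hs}[1]{H^{#1}_p(\TT)}

\title{A direct proof of the null controllability of the wave equation with a second order memory term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a wave equation on the one-dimensional torus with a second order memory term, controlled from an open set that travels with constant velocity $c\notin\{-1,0,1\}$. Biccari and Micu proved by the moment method that both the state and the memory can be driven to rest. We give a short constructive proof of their theorem, which uses two cut-off functions and a geometric series, and no spectral analysis. The argument applies to all data of finite energy and to every time larger than the minimal one, which we determine.
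\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix $T>0$ and $M\in\RR$, and write $\TT:=\RR/2\pi\ZZ$ and $Q:=(0,T)\times\TT$. The subject of this note is the controlled equation
\begin{align}\label{eq:wave}
\begin{cases}
\displaystyle y_{tt}(t,x)-y_{xx}(t,x)+M\int_0^t y_{xx}(\tau,x)\,{\rm d}\tau=\mathbf 1_{\omega(t)}u(t,x), & (t,x)\in Q,\\
y(0,x)=y^0(x),\quad y_t(0,x)=y^1(x), & x\in\TT.
\end{cases}
\end{align}
The control region is obtained by translating a nonempty open set $\omega_0\subset\TT$ at a constant velocity $c$, so that $u\in L^2(\O)$ with
\begin{align*}
\omega(t):=\omega_0-ct,\qquad \O:=\big\{(t,x)\in Q\,:\,x\in\omega(t)\big\}.
\end{align*}

Models of this kind come from viscoelasticity (see \cite{RHN}). A solution whose position and velocity vanish at time $T$ can still be set in motion by its past, so one also asks the memory integral to vanish at that time. This is the \emph{memory-type null controllability} studied in \cite{CZZ,LZZ}. As for the structurally damped wave equation \cite{MRR}, a part of the solution does not propagate, and the control has to move in order to reach it.

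Biccari and Micu \cite{BM} proved that \eqref{eq:wave} has this property for zero-mean data in $H^3\times H^2$, provided that $c\notin\{-1,0,1\}$ and
\begin{align}\label{eq:T0}
T>T_0:=2\pi\left(\frac1{|c|}+\frac1{|1-c|}+\frac1{|1+c|}\right).
\end{align}
They describe three branches of eigenvalues, bound from below the distances between them, build a biorthogonal family from sine-type functions, and solve a moment problem. The same method was later applied to a fractional version of \eqref{eq:wave} in \cite{BW}, and to a linearized Maxwell fluid in \cite{AM}. We know of no other proof of their theorem.

Here we write down a controlled trajectory directly. The primitive $w=\int_0^t y\,{\rm d}\tau$ solves a scalar equation of third order with characteristic speeds $-1$, $0$ and $1$. We cut off the free solution around $t=T/2$, which produces a source term spread over the whole torus. Since $c$ is not a characteristic speed, the equation can also be solved \emph{sidewise}, with $x+ct$ as the evolution variable. Doing so carries the source into the control region, where a second cut-off ends the construction. This proof is self-contained, and it gives more than \cite{BM}: the data need only have finite energy, and $T_0$ is replaced by the minimal control time, whose determination was left open there.

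The ingredients are classical. Exchanging time and space to control a one-dimensional hyperbolic equation goes back to Cirin\`a \cite{Cir}, and was developed by Li and Rao \cite{LR}. Cutting off the free solution in time and then removing the resulting source is the method of Littman \cite{Lit}. Spatial cut-offs are used to produce internal controls for first order hyperbolic systems by Alabau-Boussouira, Coron and Olive \cite{ACO}, and by Hu and Olive \cite{HO}, whose gluing argument is the closest to ours. A minimal time of the same form as ours appears in \cite{HO} and, for parabolic-transport systems, in \cite{BKL,KL}. For a system, the cut-offs create one control in each equation, and removing the extra ones costs derivatives in \cite{ACO,KL}. Our observation is that, when they are applied to the scalar unknown $w$, they give at once a single $L^2$ control for \eqref{eq:wave}.

Section \ref{sec:wp} fixes the spaces, proves well-posedness and states the main theorem. Section \ref{sec:red} reformulates the control problem in the moving frame, and Section \ref{sec:side} solves the sidewise problem. The main theorem is proved in Section \ref{sec:control}. The last section, which is not needed for that proof, shows by means of localized solutions that the control time cannot be improved.

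\section{Functional setting, well-posedness and main result}\label{sec:wp}

For $\sigma\geq0$, we denote by $\Hs{\sigma}$ the space of the functions in $H^\sigma(\TT)$ with zero mean, and we put $\Lp:=\Hs{0}$. The Fourier coefficients of $f$ with respect to $x$ are written $f_n$, $n\in\ZZ$. As in \cite{BM}, the controls are required to satisfy
\begin{align}\label{eq:mean}
\int_\TT\mathbf 1_{\omega(t)}u(t,x)\,{\rm d}x=0\qquad\text{for a.e. }t\in(0,T).
\end{align}
By a solution of \eqref{eq:wave} we mean a function $y\in C([0,T];\Hs{1})\cap C^1([0,T];\Lp)$ which takes the initial values and satisfies the equation in the sense of distributions.

\begin{theorem}\label{thm:wp}
Let $(y^0,y^1)\in\Hs{1}\times\Lp$, and let $u\in L^2(\O)$ satisfy \eqref{eq:mean}. Then \eqref{eq:wave} has a unique solution $y$, and its primitive $w(t,x):=\int_0^t y(\tau,x)\,{\rm d}\tau$ belongs to $H^2(Q)$.
\end{theorem}

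\begin{proof}
Put $f:=\mathbf 1_{\omega(t)}u$. In terms of the Fourier coefficients of $w$, system \eqref{eq:wave} reads
\begin{align}\label{eq:ode}
w_n'''+n^2w_n'-Mn^2w_n=f_n,\qquad w_n(0)=0,\quad w_n'(0)=y^0_n,\quad w_n''(0)=y^1_n.
\end{align}
Each of these problems has exactly one solution, which is zero for $n=0$. This gives uniqueness. The quantity $E_n:=|w_n''|^2+n^2|w_n'|^2+|w_n''+n^2w_n|^2$ is comparable to $|w_n''|^2+n^2|w_n'|^2+n^4|w_n|^2$, uniformly in $n$, and
\begin{align*}
E_n'=2\Re\Big[(f_n+Mn^2w_n)\,\overline{(2w_n''+n^2w_n)}\Big]\leq C\big(E_n+|f_n|^2\big),
\end{align*}
with $C$ depending only on $M$. By Gronwall's lemma, $\sum_n\max_{[0,T]}E_n<\infty$. Hence $w=\sum_n w_ne^{inx}$ converges in $C^k([0,T];\Hs{2-k})$ for $k=0,1,2$. In particular $w\in H^2(Q)$, and $y=w_t$ is a solution.
\end{proof}

\begin{definition}\label{def:control}
The datum $(y^0,y^1)$ can be driven to rest at time $T$ if there is $u\in L^2(\O)$, satisfying \eqref{eq:mean}, for which the solution of \eqref{eq:wave} verifies
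\begin{align}\label{eq:rest}
y(T,\cdot)=y_t(T,\cdot)=\int_0^Ty_{xx}(\tau,\cdot)\,{\rm d}\tau=0.
\end{align}
\end{definition}

The control time depends on two numbers. The first is the supremum $\ell\in[0,2\pi)$ of the lengths of the arcs contained in $\TT\setminus\omega_0$, with $\ell=0$ if $\omega_0=\TT$. The second is the smallest speed of a characteristic relative to the control region,
\begin{align*}
\gamma:=\min\big\{|c-1|,\,|c|,\,|c+1|\big\}.
\end{align*}

\begin{theorem}\label{thm:main}
Let $M\in\RR$, $c\in\RR\setminus\{-1,0,1\}$, and let $\omega_0\subset\TT$ be open and nonempty. If $T>\ell/\gamma$, then every $(y^0,y^1)\in\Hs{1}\times\Lp$ can be driven to rest at time $T$.
\end{theorem}

Since $\ell/\gamma<2\pi/\gamma<T_0$, this contains the main theorem of \cite{BM}.

\begin{corollary}[Biccari and Micu]\label{cor:BM}
Let $M\neq0$, $c\in\RR\setminus\{-1,0,1\}$, and let $\omega_0\subset\TT$ be open and nonempty. If $T$ satisfies \eqref{eq:T0}, then every $(y^0,y^1)\in\Hs{3}\times\Hs{2}$ can be driven to rest at time $T$.
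\end{corollary}

\section{Reduction of the control problem: a third order equation}\label{sec:red}

The primitive $w$ of a solution of \eqref{eq:wave} satisfies $Lw=\mathbf 1_{\omega(t)}u$, where
\begin{align*}
L:=\partial_t(\partial_t-\partial_x)(\partial_t+\partial_x)+M\partial_x^2.
\end{align*}
We pass to the coordinates $(t,s)$, with $s:=x+ct$, and keep the same names for all functions. This change preserves $L^2(Q)$, $H^2(Q)$ and spatial means. The set $\O$ becomes $(0,T)\times\omega_0$, and
\begin{align}\label{eq:L}
L=D_{-1}D_0D_1+M\partial_s^2,\qquad D_j:=\partial_t+(c+j)\partial_s.
\end{align}

Given $(y^0,y^1)\in\Hs{1}\times\Lp$, let $W$ be the primitive of the solution with $u=0$. By Theorem \ref{thm:wp}, $W\in H^2(Q)$, $LW=0$, and $W(t,\cdot)$ has zero mean. The next lemma says that it is enough to join $W$ to zero, without paying attention to the constraint \eqref{eq:mean}.

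\begin{lemma}\label{lem:red}
Suppose that there is $z\in H^2(Q)$ such that
\begin{enumerate}
\item[(i)] $z=W$ for $t$ near $0$, and $z=0$ for $t$ near $T$;
\item[(ii)] $Lz$ belongs to $L^2(Q)$ and vanishes outside $(0,T)\times\omega_0$.
\end{enumerate}
Then $(y^0,y^1)$ can be driven to rest at time $T$.
\end{lemma}

\begin{proof}
By (i), the function $m(t):=\int_\TT z(t,s)\,{\rm d}s$ vanishes near $0$ and near $T$. Every term of $L$ except $\partial_t^3$ contains a factor $\partial_s$, so
\begin{align}\label{eq:m}
\int_\TT Lz(t,s)\,{\rm d}s=m'''(t),
\end{align}
and (ii) gives $m\in H^3(0,T)$. Take $\rho\in C_c^\infty(\omega_0)$ with integral one, and set $w:=z-m(t)\rho(s)$. The term subtracted lies in $H^3(Q)$ and has compact support in $(0,T)\times\omega_0$, so $w$ still satisfies (i) and (ii). Moreover, $w(t,\cdot)$ has zero mean. By \eqref{eq:m} applied to $w$, the control $u:=Lw$ satisfies \eqref{eq:mean}.

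In the original coordinates, the Fourier coefficients of $w$ solve \eqref{eq:ode} with $f=Lw$. The initial conditions hold because $w=W$ near $t=0$. Therefore $w$ is the primitive of the solution $y$ associated with $u$. The three quantities in \eqref{eq:rest} are $w_t(T)$, $w_{tt}(T)$ and $w_{xx}(T)$, and they vanish by (i).
\end{proof}

\section{The sidewise problem}\label{sec:side}

We now invert $L$ in the plane by integrating along its characteristics, away from the line $s=0$. The memory term is handled through the identity
\begin{align}\label{eq:id}
\partial_s^2=\tfrac12D_0D_1+\tfrac12D_{-1}D_0-D_{-1}D_1,
\end{align}
which is immediate from $D_{\pm1}=D_0\pm\partial_s$.

\begin{lemma}\label{lem:side}
Let $c\in\RR\setminus\{-1,0,1\}$ and $\delta>0$, and let $g\in L^2(\RR^2)$ vanish for $|t|>\delta$. Then there is $v\in H^2_{\rm loc}(\RR^2)$ such that
\begin{align*}
Lv=g\ \text{ in }\RR^2,\qquad v(t,s)=0\ \text{ for }|t|>\delta+|s|/\gamma.
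\end{align*}
\end{lemma}

\begin{proof}
By linearity, we may treat $g\mathbf 1_{\{s>0\}}$ and $g\mathbf 1_{\{s<0\}}$ separately. The reflection $(t,s)\mapsto(-t,-s)$ reduces the second case to the first, since it turns $L$ into $-L$ with $M$ replaced by $-M$. We thus assume that $g=0$ for $s<0$.

Fix $\alpha>2|M|/\gamma$. Let $X$ be the Banach space of the functions $h$ which vanish outside
\begin{align*}
\Gamma:=\big\{(t,s)\,:\,s\geq0,\ |t|\leq\delta+s/\gamma\big\}
\end{align*}
and have finite norm $\|h\|_X:=\|e^{-\alpha s}h\|_{L^2(\RR^2)}$. Note that $g\in X$. For $j\in\{-1,0,1\}$, define
\begin{align*}
I_jh(t,s):=\frac1{c+j}\int_0^\infty h\Big(t-\frac r{c+j},\,s-r\Big)\,{\rm d}r.
\end{align*}
Since $|c+j|\geq\gamma$, the translation by $(r/(c+j),r)$ maps $\Gamma$ into itself for $r\geq0$, and it multiplies the norm of $h$ by $e^{-\alpha r}$. Hence $I_j$ is bounded on $X$, with $\|I_j\|\leq1/(\alpha\gamma)$. The operators $I_j$ commute, because translations do. Moreover, $D_jI_jh=h$ in the sense of distributions, because $D_j$ acts on the integrand as $-(c+j)\partial_r$.

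Let $K:=\frac12I_{-1}+\frac12I_1-I_0$. Then $\|MK\|\leq2|M|/(\alpha\gamma)<1$, and we can define two elements of $X$ by
\begin{align*}
h:=\sum_{n\geq0}(-MK)^ng,\qquad v:=I_{-1}I_0I_1h.
\end{align*}
Whenever $\{i,j,k\}=\{-1,0,1\}$, we have
\begin{align}\label{eq:Dv}
D_iv=I_jI_kh,\qquad D_jD_iv=I_kh,\qquad D_kD_jD_iv=h.
\end{align}
Together with \eqref{eq:id}, this gives $\partial_s^2v=Kh$, and so $Lv=h+MKh=g$.

It remains to check the regularity. The $D_i$ span the derivatives of order one. The three products $D_jD_i$ with $i\neq j$ span those of order two, since their span contains $\partial_s^2$, $D_0\partial_s=\frac12D_0(D_1-D_{-1})$ and $D_0^2=\frac12D_0(D_1+D_{-1})$. By \eqref{eq:Dv}, all these derivatives of $v$ lie in $X\subset L^2_{\rm loc}(\RR^2)$.
\end{proof}

\section{Controllability result}\label{sec:control}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We construct a function $z$ as in Lemma \ref{lem:red}.

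First, we choose a nonempty finite set $F\subset\omega_0$ which divides $\TT$ into open arcs $J$ of length $|J|<\gamma T$. Under the hypothesis \eqref{eq:T0}, any single point of $\omega_0$ will do. In general, take $\varepsilon>0$ with $\ell+2\varepsilon<\gamma T$, and take $F$ such that each point of $\omega_0$ is at distance less than $\varepsilon$ from $F$. The points of $J$ at distance at least $\varepsilon$ from its ends then lie outside $\omega_0$, so $|J|\leq\ell+2\varepsilon$. We can now fix $\delta>0$ such that
\begin{align}\label{eq:delta}
\delta+\frac{|J|}{2\gamma}<\frac T2\qquad\text{for every arc }J.
\end{align}

Next, we cut off in time. Let $\eta\in C^\infty(\RR)$ be equal to $1$ for $t\leq T/2-\delta$ and to $0$ for $t\geq T/2+\delta$. Since $LW=0$, we have
\begin{align*}
g:=L(\eta W)=[L,\eta]W.
\end{align*}
The commutator $[L,\eta]$ has order two and $W\in H^2(Q)$. Therefore $g\in L^2(Q)$, and $g=0$ for $|t-T/2|>\delta$.

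We regard each $(0,T)\times J$ as a rectangle in the plane, with the origin at its center, and we apply Lemma \ref{lem:side} to the restriction of $g$ to this rectangle, extended by zero. In this way we obtain a function $v$ on $(0,T)\times(\TT\setminus F)$, which belongs to $H^2$ and satisfies $Lv=g$ in each rectangle. By \eqref{eq:delta}, $v$ vanishes for $t$ near $0$ and near $T$.

Finally, we cut off in space. Let $\chi\in C^\infty(\TT)$ be equal to $0$ near $F$ and to $1$ outside a compact subset of $\omega_0$, and set
\begin{align}\label{eq:z}
z:=\eta(t)W-\chi(s)v.
\end{align}
As $\chi$ vanishes near the lines where the rectangles meet, $z\in H^2(Q)$. Property (i) is clear. For (ii), we compute
\begin{align*}
Lz=(1-\chi)g-[L,\chi]v.
\end{align*}
The commutator $[L,\chi]$ has order two, and its coefficients are supported where $s\in\operatorname{supp}\chi'\subset\omega_0\setminus F$. Thus both terms belong to $L^2(Q)$ and vanish outside $(0,T)\times\omega_0$. Lemma \ref{lem:red} now gives the result.
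\end{proof}

\begin{remark}
The control is $u=L(z-m\rho)$, with $z$ given by \eqref{eq:z} and $m$, $\rho$ as in the proof of Lemma \ref{lem:red}. Every step of the construction is linear and bounded, so $(y^0,y^1)\mapsto u$ is a bounded linear map from $\Hs{1}\times\Lp$ to $L^2(\O)$.
\end{remark}

\begin{remark}
In a remark in Section 4.3 of the arXiv version of \cite{BM}, it is inferred from the absence of a spectral gap that, for certain velocities, some data of finite energy cannot be controlled. Theorem \ref{thm:main} shows that this conclusion does not hold for controls in $L^2(\O)$. The nearly equal eigenvalues found there belong to distant Fourier modes, which are almost orthogonal on $\omega_0$. The gap does matter for controls with a prescribed profile, $u(t,x)=b(x+ct)a(t)$, which are also discussed in \cite{BM} and to which our construction does not apply.
\end{remark}

\section{Localized solutions and the minimal control time}\label{sec:loc}

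If $\gamma T<\ell$, some characteristic stays away from the control region during the whole time interval. We test the equation against approximate adjoint solutions concentrated near it. This is the usual construction of geometric optics (see \cite{Ral}), which is used for the same purpose in \cite{KL}. A related construction along the vertical characteristic is given in \cite[Section 7]{BM}.

\begin{theorem}\label{thm:sharp}
Let $M,c\in\RR$ and assume that $\gamma T<\ell$. There is a nonempty open arc $A\subset\TT$ such that, if $y^1\in\Lp$ and $(0,y^1)$ can be driven to rest at time $T$, then $y^1\in C^\infty(A)$. In particular, for every $\sigma\geq0$, some datum in $\Hs{\sigma+1}\times\Hs{\sigma}$ cannot be driven to rest at time $T$.
\end{theorem}

\begin{proof}
Choose $j\in\{-1,0,1\}$ with $|c+j|=\gamma$, and use the coordinates $(t,\xi)$, with $\xi:=x-jt$. The control region is then $\{\xi+(c+j)t\in\omega_0\}$. Since $|c+j|T<\ell$, it is disjoint from $(0,T)\times A$ for some nonempty open arc $A$.

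In these coordinates $D_k=\partial_t+(k-j)\partial_\xi$, and the formal adjoint of $L$ is $L^*=-D_{-1}D_0D_1+M\partial_\xi^2$. Put $\kappa:=\prod_{k\neq j}(k-j)\neq0$. Since $D_j=\partial_t$, there are differential operators $R_0$ and $R_1$, with constant coefficients independent of $n\in\ZZ$, such that
\begin{align*}
L^*\big(e^{in\xi}a\big)=e^{in\xi}\Big(n^2(\kappa\partial_t-M)a+nR_1a+R_0a\Big)
\end{align*}
for all smooth $a$. Given $\phi\in C_c^\infty(A)$, let $a_{-1}:=0$ and $a_0:=e^{Mt/\kappa}\phi(\xi)$, and solve successively
\begin{align*}
(\kappa\partial_t-M)a_q=-R_1a_{q-1}-R_0a_{q-2},\qquad a_q(0,\cdot)=0,\qquad q\geq1.
\end{align*}
These are ordinary differential equations in $t$, so each $a_q$ is smooth and supported in $[0,T]\times\operatorname{supp}\phi$. For fixed $N\geq1$ and $n\neq0$, the function $p:=e^{in\xi}\sum_{q=0}^Nn^{-q}a_q$ therefore vanishes in the control region. It satisfies $p(0,x)=\phi(x)e^{inx}$ and $|L^*p|\leq C_N|n|^{1-N}$ in $Q$.

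Let $w$ be the primitive of a solution which starts from $(0,y^1)$ and verifies \eqref{eq:rest}. Then $w(0)=w_t(0)=0$ and $w_{tt}(0)=y^1$. Also $w$, $w_t$ and $w_{tt}$ vanish at $t=T$, where for $w$ we use that it has zero mean. We integrate by parts, which is justified by passing to the limit in the partial Fourier sums of $w$, and obtain
\begin{align*}
0=\int_Q(Lw)\,p\,{\rm d}x\,{\rm d}t=\int_Qw\,L^*p\,{\rm d}x\,{\rm d}t-\int_\TT y^1(x)\phi(x)e^{inx}\,{\rm d}x.
\end{align*}
The Fourier coefficients of $\phi y^1$ are thus $O(|n|^{1-N})$ for every $N$, and $\phi y^1$ is smooth. As $\phi$ is arbitrary, $y^1\in C^\infty(A)$. The last assertion follows because $\Hs{\sigma}$ contains functions which are not smooth in $A$.
\end{proof}

\begin{remark}
For $c\notin\{-1,0,1\}$, Theorems \ref{thm:main} and \ref{thm:sharp} show that the infimum of the control times is $\ell/\gamma$ in each of the spaces $\Hs{\sigma+1}\times\Hs{\sigma}$, $\sigma\geq0$. We make no claim about $T=\ell/\gamma$. For $c\in\{-1,0,1\}$ we have $\gamma=0$, so controllability fails for all $T$ as soon as $\omega_0$ is not dense in $\TT$.
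\end{remark}

\begin{thebibliography}{99}

\bibitem{AM}
{\sc S.~Ahamed and S.~Majumdar}, {\em Controllability and stabilizability of the linearized compressible Navier-Stokes system with Maxwell's law}, arXiv:2303.14686.

\bibitem{ACO}
{\sc F.~Alabau-Boussouira, J.-M.~Coron, and G.~Olive}, {\em Internal controllability of first order quasi-linear hyperbolic systems with a reduced number of controls}, SIAM J. Control Optim., Vol.~55 (2017), pp.~300--323.

\bibitem{BKL}
{\sc K.~Beauchard, A.~Koenig, and K.~Le Balc'h}, {\em Null-controllability of linear parabolic-transport systems}, J. \'Ec. polytech. Math., Vol.~7 (2020), pp.~743--802.

\bibitem{BM}
{\sc U.~Biccari and S.~Micu}, {\em Null-controllability properties of the wave equation with a second order memory term}, J. Differential Equations, Vol.~267 (2019), pp.~1376--1422. Section numbers refer to arXiv:1807.03035.

\bibitem{BW}
{\sc U.~Biccari and M.~Warma}, {\em Null-controllability properties of a fractional wave equation with a memory term}, arXiv:1901.10194.

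\bibitem{CZZ}
{\sc F.~W.~Chaves-Silva, X.~Zhang, and E.~Zuazua}, {\em Controllability of evolution equations with memory}, SIAM J. Control Optim., Vol.~55 (2017), pp.~2437--2459.

\bibitem{Cir}
{\sc M.~Cirin\`a}, {\em Boundary controllability of nonlinear hyperbolic systems}, SIAM J. Control, Vol.~7 (1969), pp.~198--212.

\bibitem{HO}
{\sc L.~Hu and G.~Olive}, {\em The minimal control time for the exact controllability by internal controls of 1D linear hyperbolic balance laws}, arXiv:2403.20113.

\bibitem{KL}
{\sc A.~Koenig and P.~Lissy}, {\em Null-controllability of underactuated linear parabolic-transport systems with constant coefficients}, arXiv:2301.00471.

\bibitem{LR}
{\sc T.~Li and B.~Rao}, {\em Exact boundary controllability for quasi-linear hyperbolic systems}, SIAM J. Control Optim., Vol.~41 (2003), pp.~1748--1755.

\bibitem{Lit}
{\sc W.~Littman}, {\em Boundary control theory for hyperbolic and parabolic partial differential equations with constant coefficients}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4), Vol.~5 (1978), pp.~567--580.

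\bibitem{LZZ}
{\sc Q.~L\"u, X.~Zhang, and E.~Zuazua}, {\em Null controllability for wave equations with memory}, J. Math. Pures Appl., Vol.~108 (2017), pp.~500--531.

\bibitem{MRR}
{\sc P.~Martin, L.~Rosier, and P.~Rouchon}, {\em Null controllability of the structurally damped wave equation with moving control}, SIAM J. Control Optim., Vol.~51 (2013), pp.~660--684.

\bibitem{Ral}
{\sc J.~Ralston}, {\em Gaussian beams and the propagation of singularities}, in Studies in Partial Differential Equations, MAA Stud. Math., Vol.~23 (1982), pp.~206--248.

\bibitem{RHN}
{\sc M.~Renardy, W.~J.~Hrusa, and J.~A.~Nohel}, {\em Mathematical problems in viscoelasticity}, Longman Scientific \& Technical, Harlow, 1987.

\end{thebibliography}

\end{document}
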